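\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_2}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BSpin}{\mathrm{BSpin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\MR}{\mathrm{MSpin}^c_{\mathbb{R}}}
\newcommand{\KR}{\mathrm{KU}_{\mathbb{R}}}
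\newcommand{\MUR}{\mathrm{MU}_{\mathbb{R}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A genuine splitting of Real spin bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
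We determine the genuine $C_2$-equivariant homotopy type of the Real spin bordism spectrum $\mathrm{MSpin}^c_{\mathbb{R}}$ of Halladay and Kamel. At the prime $2$, its orientation of Real K-theory extends to an equivalence with a wedge of suspensions of the cofree completions of $\mathrm{ku}_{\mathbb{R}}$ and $\mathrm{H}\underline{\mathbb{F}}_2$. Such an Anderson--Brown--Peterson splitting was previously known only for the underlying spectrum with $C_2$-action. We compute the genuine and geometric fixed points, prove that $\mathrm{MSpin}$ is a $2$-local retract of the former, and show that $\mathrm{MSpin}^c_{\mathbb{R}}$ is neither cofree nor bounded below. We also prove that Real spin bordism determines Real K-theory by extension of scalars.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper shows that the Real spin orientation $\MR\to\KR$ of Halladay and Kamel \cite{HK} is one component of a complete decomposition of Real spin bordism as a genuine $C_2$-spectrum. The summands are suspensions of the two cofree spectra
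\[
\kk=F(EC_{2+},\ku_{\RR})\qquad\text{and}\qquad \hh=F(EC_{2+},\mathrm{H}\underline{\mathbb{F}}_2).
\]
Let $\rho$ be the regular representation and $\cP$ the set of partitions, including the empty one. Let $Z$ be the graded set indexing the Eilenberg--Mac Lane summands of $\MSpin^c$ (Theorem \ref{abp}).

\begin{theorem}[Propositions \ref{splitting}, \ref{fixed}, \ref{retract}, and \ref{hh}]\label{main}
The Real spin orientation lifts to a map of $C_2$-$E_\infty$-ring spectra $\alpha\colon\MR\to\kk$, and the following hold.
\begin{enumerate}
\item The map $\alpha$ is the component $I=\varnothing$ of a $2$-local equivalence of genuine $C_2$-spectra
\[
\MR\longrightarrow\bigvee_{I\in\cP}\Sigma^{2|I|\rho}\kk\ \vee\ \bigvee_{z\in Z}\Sigma^{|z|}\hh .
\]
\item The map $\MSpin\to(\MR)^{C_2}$ has a $2$-local retraction, and there is a $2$-local equivalence
\[
(\MR)^{C_2}\simeq\bigvee_{I\in\cP}\ko\langle 4|I|-2\rangle\ \vee\ \bigvee_{n\in\ZZ}\Sigma^n\mathrm{H}(\FF^{\oplus\infty}),
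\]
where $\FF^{\oplus\infty}$ has countably infinite dimension.
\item For every $C_2$-spectrum $X$, and without localization, the orientation induces an isomorphism
\[
(\MR)_\star(X)\otimes_{(\MR)_\star}(\KR)_\star\xrightarrow{\ \cong\ }(\KR)_\star(X).
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{HK} constructs $\MR$, its orientation, and the maps into it from $\MSpin$ and $\MUR$. The closest earlier work to Theorem \ref{main} is that of Abdallah and Kamel \cite{AK}. They refine the splitting of $\MSpin^c$ by Anderson--Brown--Peterson \cite{ABP} and Stong \cite{Stong} to spectra with $C_2$-action, and they deduce a splitting of the homotopy fixed points. They also find an obstruction to carrying out the construction with genuine connective covers of $\KR$, and they leave the genuine splitting open. Part (1) solves that problem. Its proof does not use the results of \cite{AK}. Part (3) is the Real analogue of the theorem of Hopkins and Hovey \cite{HH}.

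Halladay and Kamel also raise the questions of whether $\MR$ is cofree and whether its fixed points or homotopy fixed points are abstractly equivalent to $\MSpin$ \cite[Section 1]{HK}. The next theorem, together with Theorem \ref{main}(2), answers these in the negative. It also shows that the summands in Theorem \ref{main}(1) cannot be traded for bounded below ones.

\begin{theorem}[Propositions \ref{geometric}, \ref{notcofree}, and \ref{unbounded}]\label{second}\leavevmode
\begin{enumerate}
\item There is an equivalence $\Phi^{C_2}\MR\simeq\bigvee_{j\in\ZZ}\Sigma^{4j}\MO\wedge\BSpin_+$.
\item For every $n\in\ZZ$, the map $\pi_n(\MR)^{C_2}\to\pi_n(\MR)^{hC_2}$ is injective with uncountable cokernel.
\item No nonzero retract of $(\MR)_{(2)}$ is bounded below.
\end{enumerate}
\end{theorem}

We obtain the splitting as follows. The even Chern classes of the complexified normal bundle give a map to the wedge of copies of $\kk$. The difficulty lies with the copies of $\hh$. Their wedge is not cofree, so a family of Borel cohomology classes only defines a map to their product. We need a family that lands in the wedge and induces an equivalence on geometric fixed points. To find one, we filter the homology of $\Phi^{C_2}\MR$ so that its associated graded is the homology of $\MSpin^c$. The problem then becomes that of finding a common complement to countably many closed subspaces of a filtered vector space.

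\begin{remark}
The filtration is modeled on Boardman's filtration of the fixed data of involutions \cite{Boardman}, and Lemma \ref{separated} is a variant of tom Dieck's theorem on equivariant characteristic numbers \cite{tD}. Lemma \ref{complement} elaborates the classical proof that countably generated reduced torsion-free modules over a complete discrete valuation ring are free \cite{Kaplansky}. Our splitting, like the classical one, is additive and depends on choices.
\end{remark}

\subsection{Overview of the paper}
Section \ref{sec.prelim} fixes notation and states the results that we quote. Section \ref{sec.geometric} computes the geometric fixed points and produces a periodicity class. Section \ref{sec.pontryagin} constructs the K-theory components of the splitting, and Section \ref{sec.splitting} constructs the remaining ones. Section \ref{sec.fixed} treats the fixed points, and Section \ref{sec.hh} proves Theorem \ref{main}(3).

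\section{Preliminaries}\label{sec.prelim}

Ordinary homology and cohomology have coefficients in $\FF$. We write $\Phi=\Phi^{C_2}$ and abbreviate $\MR$ to $M$. A nonequivariant spectrum is regarded as a $C_2$-spectrum by inflation. In particular, $\HF$ always denotes the ordinary Eilenberg--Mac Lane spectrum or its inflation. We write $\ko\langle n\rangle=\tau_{\geq n}\KO$.

Let $\sigma$ be the sign representation and $a\in\pi^{C_2}_{-\sigma}S$ its Euler class. For $V=d+m\sigma$ we put $|V|=d+m$. Every $C_2$-spectrum $X$ has an exact sequence
\begin{equation}\label{les}
\pi^{C_2}_{V+\sigma}X\xrightarrow{a}\pi^{C_2}_VX\xrightarrow{\res}\pi_{|V|}X^e\to\pi^{C_2}_{V+\sigma-1}X\xrightarrow{a}\pi^{C_2}_{V-1}X,
\end{equation}
and $\pi_d\Phi X=\colim_m\pi^{C_2}_{d-m\sigma}X$ along multiplication by $a$. The image of $x\in\pi_\star^{C_2}X$ in $\pi_*\Phi X$ is written $\Phi x$. A map is an equivalence if and only if it is one on underlying spectra and on geometric fixed points.

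\subsection{Two cofree spectra}
The spectrum $\hh$ represents mod $2$ Borel cohomology. We have $\pi_\star^{C_2}\hh=\FF[a,u^{\pm1}]$ with $u$ in degree $1-\sigma$ and $\res u=1$. Setting $t=a/u$, we have $\pi_*^{C_2}\hh=\FF[t]$ and $\pi_*\Phi\hh=\FF[t^{\pm1}]$. Thus $\pi_V^{C_2}\hh=0$ for $|V|>0$, and restriction is injective for $|V|=0$. There are ring maps $\HF\to\hh$ and $\kk\to\hh$. Let $\beta\in\pi_\rho^{C_2}\kk$ be the Bott class.

\begin{lemma}\label{kfacts}\leavevmode
\begin{enumerate}
\item The map $\pi_V^{C_2}\kk\to\pi_V^{C_2}\KR$ is bijective for $|V|\geq-1$ and injective for $|V|=-2$. In particular, $\pi^{C_2}_{m\rho}\kk=\ZZ\{\beta^m\}$ for $m\geq0$.
\item There is a unit $\kappa\in\pi^{C_2}_{4-4\sigma}\kk$ such that the nonzero homogeneous elements in the degrees with $|V|<0$ are exactly the $a^m\kappa^i$, for $m>0$ and $i\in\ZZ$.
\item We have $\pi_*\Phi\kk=\FF[\kappa^{\pm1}]$ and $\Phi\beta=0$. The map $\pi_*\Phi\kk\to\pi_*\Phi\hh$ is injective.
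\end{enumerate}
\end{lemma}
\begin{proof}
The cofiber of $\kk\to\KR$ is cofree with underlying homotopy in degrees at most $-2$. This gives (1). The homotopy fixed point spectral sequence of $\kk$ has $E_2=\ZZ[a,\beta,v^{\pm1}]/(2a)$, with $v$ in degree $2-2\sigma$, and the usual differential $d_3v=a^3\beta$. So $E_4$ is generated by $a$, $\beta$, $2v$ and $v^{\pm2}$, with $a^3\beta=0$, and there is no room for further differentials. Taking $\kappa$ to be detected by $v^2$ gives (2) and the first half of (3). A ring map from a graded field to a nonzero ring is injective.
\end{proof}

\subsection{The classical splittings}
Write $\pi^I=\pi^{i_1}\cdots\pi^{i_r}$ for the $\KO$-Pontryagin class \cite{ABPSU} attached to a partition $I=(i_1,\dots,i_r)$. For an oriented virtual bundle of rank zero, these classes are related to the $\gamma$-operations by
\begin{equation}\label{gamma}
\textstyle\sum_i\gamma^is^i=\sum_i\pi^i\,(s-s^2)^i.
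\end{equation}

\begin{theorem}[Anderson--Brown--Peterson \cite{ABP}, Stong \cite{Stong}]\label{abp}
There are $2$-local equivalences
\[
\MSpin^c\simeq\bigvee_{I\in\cP}\Sigma^{4|I|}\ku\vee\bigvee_{z\in Z}\Sigma^{|z|}\HF
\quad\text{and}\quad
\big((f^I),f'\big)\colon\MSpin\to\bigvee_{1\notin I}\ko\langle4|I|-2\rangle\vee Y.
\]
Here $Z$ is finite in each degree, $Y$ is a finite type wedge of suspensions of $\HF$, and $f^I$ lifts the product of $\pi^I$ with the Atiyah--Bott--Shapiro Thom class.
\end{theorem}

Note that $\ko\langle4|I|-2\rangle=\ko\langle4|I|\rangle$ when $|I|$ is even. We also use the standard equivalence $\MSpin\wedge\Sigma^{-2}\CP^\infty\simeq\MSpin^c$. It is the product of the usual map from $\MSpin$ with the complex orientation.

\subsection{Real bordism and Real spin bordism}
We need the following facts about $\MUR$ \cite{HuKriz,HHR}. Restriction identifies $\pi^{C_2}_{m\rho}\MUR$ with $\MU_{2m}$, and $\Phi\MUR\simeq\MO$. There is an equivalence of $\MUR$-modules
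\begin{equation}\label{bu}
\MUR\wedge\BU_{\RR+}\simeq\bigvee_{J\in\cP}\Sigma^{|J|\rho}\MUR,
\end{equation}
whose $J$th projection is the pairing with the monomial $c_J$ in the Real Chern classes.

\begin{theorem}[Halladay--Kamel {\cite[Theorem 1.1]{HK}}]
The spectrum $M$ is a $C_2$-$E_\infty$-ring with underlying spectrum $\MSpin^c$. There are $C_2$-$E_\infty$-maps $\MUR\to M\to\KR$ and an $E_\infty$-map $\MSpin\to M^{C_2}$. They recover the standard orientations of $\KR$, $\KU$ and $\KO$.
\end{theorem}

We recall what we need of the construction. For a representation $V$, the complex Clifford algebra, with $v^2=|v|^2$, has a conjugate-linear involution extending the action on $V$. This makes $\Spin^c(V)$ a Real group. It is a Real subgroup of the group $\U_V$ of even unitary operators on a graded Real Hilbert space $\mathcal H_V$. For $V\neq0$ both graded pieces of $\mathcal H_V$ have infinite dimension, and $\U_V^{C_2}$ is contractible \cite[Lemma 4.1]{HK}. The space $M(V)$ is the Thom space of
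\[
\gamma_V=\U_V\times_{\Spin^c(V)}V\longrightarrow B(V)=\U_V/\Spin^c(V).
\]
The structure maps, the products, and the maps from $\MSpin$ and $\MUR$ are all induced by bundle maps. Hence $M\simeq\hocolim_n\Sigma^{-n\rho}M(n\rho)$ is the Thom spectrum of a virtual bundle $\xi$ over $B=\hocolim_nB(n\rho)$, which restricts to $\gamma_{n\rho}-n\rho$.

Since $M^e$ is connective, the orientation factors through $\ku$ as a map of $E_\infty$-rings with $C_2$-action. The cofree functor takes such rings to $C_2$-$E_\infty$-rings \cite[Section 2.2]{HM}, and $\KR$ is cofree. Precomposing with $M\to F(EC_{2+},M)$ gives the lift
\[
\alpha\colon M\longrightarrow\kk
\]
of Theorem \ref{main}. Let $\bar v_1\in\pi_\rho^{C_2}M$ be the image of $[\CP^1]\in\pi_\rho^{C_2}\MUR$. We fix the sign of $\beta$ so that $\alpha(\bar v_1)=\beta$.

\section{The geometric fixed points of \texorpdfstring{$\MR$}{Real spin bordism}}\label{sec.geometric}

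In this section we compute $\Phi M$ from the fixed points of the spaces $B(n\rho)$. The first step is an instance of the description of fixed points of equivariant classifying spaces in \cite{LM}.

\begin{lemma}\label{components}
For $n\geq1$, the space $B(n\rho)^{C_2}$ has one component $B_{p,q}$ for each pair $p,q\geq0$ with $p+q=2n$ and $q\equiv n\pmod4$. Over $B_{p,q}$ we have $\gamma_{n\rho}=E\oplus(F\otimes\sigma)$, where $E$ and $F$ have trivial action and ranks $p$ and $q$. If $p,q\geq2$, then $B_{p,q}$ is the homotopy fiber of
\[
\big(w_1(E-F),w_2(E-F)\big)\colon\BO(p)\times\BO(q)\to K(\FF,1)\times K(\FF,2).
\]
\end{lemma}
\begin{proof}
Put $V=n\rho$ and $G=\Spin^c(V)$, and let $\tau$ generate $C_2$. A point $[A]\in B(V)$ is fixed if and only if $\bar A=Ag$ for some $g\in G$. This $g$ is unique and satisfies $g\bar g=1$, so $x=g\tau$ is an involution in $G\rtimes C_2$. Changing the representative $A$ conjugates $x$ by an element of $G$. For a given involution $x$, the corresponding operators $A$ are the even isometries of $\mathcal H_V$ that carry the Real structure $x$ to the Real structure $\tau$. They form a nonempty torsor under $\U_V^{C_2}$, hence a contractible space. So each $G$-conjugacy class of involutions $x\in G\tau$ contributes a classifying space of the centralizer $C_G(x)$. Over it, $C_2$ acts on the fiber of $\gamma_V$ by the image $\theta\in\OO(V)$ of $x$.

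Conversely, let $\theta\in\SO(V)\tau$ be an involution whose $(-1)$-eigenspace has dimension $q=n\pm2j$. Its $\SO(V)$-conjugacy class depends only on $q$. If $x\in G\tau$ lifts $\theta$ and $z\in\U(1)$, then $zxz^{-1}=z^2x$ and $(zx)^2=x^2$. So all lifts of $\theta$ are conjugate and have the same square. To compute that square, take $x=e_1\cdots e_{2j}\tau$, where the $e_i$ are orthonormal vectors in one eigenspace of $\tau$. Then $x^2=(e_1\cdots e_{2j})^2=(-1)^j$. This gives the list of components.

The formula $zxz^{-1}=z^2x$ also shows that $C_G(x)$ is a central double cover of $\mathrm{S}(\OO(p)\times\OO(q))$. For $p,q\geq2$, its class is a linear combination of $w_2(E)$, $w_2(F)$ and $w_1(E)^2$. Over $\SO(p)\times\SO(q)$ the cover lies in $\Spin(V)$, so the first two coefficients are $1$. Now let $e$ and $f$ be unit vectors with $\theta e=e$ and $\theta f=-f$. The element $ief$ lies in $C_G(x)$ and has square $1$. So the cover splits over the subgroup of order two generated by its image. On that subgroup $w_2(E)=w_2(F)=0$ and $w_1(E)^2\neq0$. The class is therefore $w_2(E)+w_2(F)$, which equals $w_2(E-F)$ because $w_1(E)=w_1(F)$.
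\end{proof}

\begin{proposition}\label{geometric}
We have $B^{C_2}=\coprod_{j\in\ZZ}B_j$ with $B_j\simeq\BO\times\BSpin$, and
\[
\Phi M\simeq\bigvee_{j\in\ZZ}\Sigma^{4j}\MO\wedge\BSpin_+.
\]
In particular, $\Phi M$ is a countable wedge of suspensions of $\HF$.
\end{proposition}
\begin{proof}
Adding $\rho$ maps $B_{p,q}$ to $B_{p+1,q+1}$ by the inclusion of centralizers. Let $B_j=\hocolim_nB_{n+4j,n-4j}$. By Lemma \ref{components}, the stable bundles $E$ and $E-F$ identify $B_j$ with $\BO\times\BSpin$. The spectrum $\Phi M=\hocolim_n\Sigma^{-n}M(n\rho)^{C_2}$ is the Thom spectrum of $E-n$, which has virtual rank $4j$ over $B_j$. The last assertion follows from Thom's splitting of $\MO$.
\end{proof}

\begin{proposition}\label{unit}
The inclusion of a fiber of $\gamma_{4\rho}$ over a point of $B_{8,0}$ represents a unit $\omega\in\pi^{C_2}_{4-4\sigma}M$ with $\res\omega=\pm1$.
\end{proposition}
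\begin{proof}
The inclusion is a map $S^8\to M(4\rho)$, and it restricts to $\pm1$. A fiber over $B_{0,8}$ similarly gives $\omega'\in\pi^{C_2}_{4\sigma-4}M$. The product $\omega\omega'$ is the inclusion of a fiber over $B_{8,8}$, and so is the unit map $S^{8\rho}\to M(8\rho)$. Since $B_{8,8}$ is connected, the two differ up to homotopy by a linear automorphism of $S^{8\rho}$. Hence $\omega\omega'$ is a unit.
\end{proof}

\section{Real Pontryagin classes}\label{sec.pontryagin}

We now construct the K-theory components of the splitting. We use Chern classes instead of the classes $\pi^I$, because \eqref{bu} then guarantees that the resulting map lands in a wedge.

The complexification $\xi\otimes\CC$ is a virtual Real bundle, classified by a map $B\to\BU_{\RR}$. Combining this map with the Thom diagonal and $\alpha$ gives
\[
\Psi\colon M\to M\wedge B_+\to\kk\wedge\BU_{\RR+}\simeq\bigvee_{J\in\cP}\Sigma^{|J|\rho}\kk .
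\]

\begin{definition}
Let $K=\bigvee_{I\in\cP}\Sigma^{2|I|\rho}\kk$. Define $P\colon M\to K$ by composing $\Psi$ with the projection onto the summands that belong to the monomials $c_{2I}=c_{2i_1}\cdots c_{2i_r}$. Write $P_I$ for the components of $P$, so that $P_\varnothing=\alpha$. Let $N$ be the fiber of $P$.
\end{definition}

\begin{lemma}\label{linear}\leavevmode
\begin{enumerate}
\item Let $x\in\pi^{C_2}_{m\rho}\MUR=\MU_{2m}$ have normal bundle $\nu$. Then $P_I(x)$ is the image in $\pi_\star^{C_2}\kk$ of the Conner--Floyd Chern number $\langle c_{2I}(\nu\otimes\CC),x\rangle\in\MU_{2m-4|I|}$.
\item On equivariant and on underlying homotopy groups, $P$ commutes with multiplication by $\omega^{\pm1}$ and $\bar v_1$. These classes act on $K$ through $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\MUR\to M$ is induced by bundle maps. So $\Psi(x)$ comes from the class in $\pi^{C_2}_{m\rho}(\MUR\wedge\BU_{\RR+})$ defined by $x$ and $\nu\otimes\CC$. Its coordinates in \eqref{bu} lie in $\pi^{C_2}_{*\rho}\MUR$, so they can be computed nonequivariantly. This proves (1), and also the same statement for every $c_J$.

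The products in $M$ are induced by Whitney sum. Therefore $\Psi$ is multiplicative on homotopy groups, for the Pontryagin product on the target. The normal bundle of $\CP^1$ is stably trivial as a real bundle, so $\Psi(\bar v_1)=\beta\cdot1$. The class $\omega$ is supported over a single fixed point of $B$, and $\BU_{\RR}^{C_2}=\BO$ is connected. Hence $\Psi(\omega)=\alpha(\omega)\cdot1$. This proves (2).
\end{proof}

For $J=(j_1,\dots,j_r)\in\cP$, let $x_J\in\pi^{C_2}_{2|J|\rho}M$ be the image of $[\CP^{2j_1}\times\dots\times\CP^{2j_r}]$.

\begin{proposition}\label{P}
After localization at $2$, the following hold.
\begin{enumerate}
\item The map $P^e$ is a split surjection, and $N^e\simeq\bigvee_{z\in Z}\Sigma^{|z|}\HF$.
\item For each $n$, the map $\pi_*\Phi P$ carries the span of the classes $\Phi(\omega^ix_J)$, for $i\in\ZZ$ and $|J|=n$, isomorphically onto the sum of the summands of $\pi_*\Phi K$ with $|I|=n$. In particular, $\pi_*\Phi P$ is surjective.
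\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{linear} and \ref{kfacts}, the class $P_I(x_J)$ vanishes for $|I|>|J|$. For $|I|<|J|$ it is a multiple of a positive power of $\beta$. For $|I|=|J|$ it is, up to sign, the $I$th normal Pontryagin number of $x_J$. The matrix of these numbers for $|I|=|J|=n$ has odd determinant. Indeed, in the basis of monomial symmetric functions it is triangular with diagonal entries $\pm\prod_l(2j_l+1)$ \cite[Section 16]{MS}.

Since $\Phi\beta=0$ and $P$ is linear over $\omega^{\pm1}$, part (2) follows. On underlying homotopy groups, the $P(x_J)$ form a basis of $\pi_*K^e$ over $\ZZ_{(2)}[\beta]$. So $\pi_*P^e$ is surjective, by linearity over $\bar v_1$. Theorem \ref{abp} provides a summand $s\colon K^e\to M^e$ whose complement has torsion homotopy groups. As $\pi_*K^e$ is torsion-free, $P^es$ is surjective on homotopy groups. These groups are finitely generated, so $P^es$ is an equivalence. Thus $N^e$ is equivalent to the cofiber of $s$, which proves (1).
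\end{proof}

\section{The genuine splitting}\label{sec.splitting}

In this section all spectra are localized at $2$, except in Remark \ref{odd}. By Proposition \ref{P}(1), the Hurewicz map embeds $\pi_*N^e$ in $H_*\MSpin^c$. We denote its image by $\Pi$.

\subsection{Lifting torsion classes}
We first show that every class in $\pi_*N^e$ has equivariant lifts in all possible degrees.

\begin{lemma}\label{resH}
The map $\res\colon\pi_V^{C_2}(\HF\wedge M)\to H_{|V|}\MSpin^c$ is surjective for every $V$.
\end{lemma}
\begin{proof}
Let $R_m\subset H_*\MSpin^c$ be the image of $\pi^{C_2}_{*+m\sigma}(\HF\wedge M)$. Then $R_mR_{m'}\subset R_{m+m'}$. The inclusion of the fixed points $\RP^\infty\subset\CP^\infty$, the Real orientation, and the multiplication of $M$ give maps
\begin{equation}\label{comparison}
\Sigma^{-\rho}\MSpin\wedge\RP^\infty\to\MSpin\wedge\Sigma^{-\rho}\CP^\infty\to M.
\end{equation}
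On underlying homology, the first map is surjective and the second is bijective. The spectrum $\HF\wedge\MSpin\wedge\RP^\infty$ is inflated, so all of its underlying homotopy is restricted from integer degrees. It follows that $R_{-1}=H_*\MSpin^c$. We also have $1\in R_4$, by Proposition \ref{unit} applied to $\omega^{-1}$. Every integer has the form $4i-j$ with $i,j\geq1$, so every $R_m$ is all of $H_*\MSpin^c$.
\end{proof}

\begin{lemma}\label{lift}
For every $V$, each element of $\pi_{|V|}N^e\subset\pi_{|V|}M^e$ is the restriction of an element of $\pi_V^{C_2}M$.
\end{lemma}
\begin{proof}
Let $\cA$ be the Steenrod algebra. Davis and Mahowald \cite{DM} construct a finite spectrum $A_1$ whose cohomology is free on one generator over $\cA(1)=\langle\Sq^1,\Sq^2\rangle$. Since $H^*\ko=\cA\otimes_{\cA(1)}\FF$, we have $\ko\wedge A_1\simeq\HF$. Theorem \ref{abp} gives a unital map $\ko\to\MSpin$, and so a unital map $\ko\to M$. Multiplication then exhibits $M$ as a retract of $M\wedge\ko$. Hence $M\wedge A_1$ is a retract of $M\wedge\HF$. By Lemma \ref{resH}, restriction is surjective for $M\wedge A_1$ in every degree.

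Let $p\colon A_1\to S^6$ be the projection onto the top cell. It is surjective on homology, and $N^e$ is an $\HF$-module. So any $x\in\pi_{|V|}N^e$ equals $p_*x'$ for some $x'\in\pi_{|V|+6}(N^e\wedge A_1)$. Lift the image of $x'$ to $\pi^{C_2}_{V+6}(M\wedge A_1)$ and apply $p_*$.
\end{proof}

\subsection{A filtration on the homology of the geometric fixed points}
Let
\[
\cL=\bigoplus_{j\in\ZZ}H_j\Phi M,
\]
regarded as an ungraded vector space. It is countable by Proposition \ref{geometric}. Since $\Phi\hh$ is an $\HF$-algebra, we have $\pi_*\Phi(\hh\wedge M)=(H_*\Phi M)[t^{\pm1}]$. Setting $t=1$ identifies $\pi_d\Phi(\hh\wedge M)$ with $\cL$, for each $d$.

\begin{definition}
Let $\cL^n\subset\cL$ be the image of $\pi_V^{C_2}(\hh\wedge M)$, for any $V$ with $|V|=n$.
\end{definition}

This does not depend on $V$, because $u$ is a unit and $\Phi u=t^{-1}$. By Lemma \ref{resH} and the map $\HF\to\hh$, restriction is surjective for $\hh\wedge M$ in every degree. So \eqref{les} shows that $a$ acts injectively, and we obtain
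\[
\cL^n\cong\pi_V^{C_2}(\hh\wedge M),\qquad\cL^n/\cL^{n+1}\cong H_n\MSpin^c,\qquad\cL^0=\cL.
\]
The \emph{leading term} of an element of $\cL^n\setminus\cL^{n+1}$ is its class in $H_n\MSpin^c$. For a subspace $S$, let $\gr S$ be the span of the leading terms of its elements. We call $S$ \emph{closed} if $S=\bigcap_n(S+\cL^n)$.

By Propositions \ref{geometric} and \ref{P}(2), there are inclusions
\[
\cN_d:=\pi_d\Phi N\ \subset\ \pi_d\Phi M\ \subset\ H_d\Phi M\ \subset\ \cL .
\]
We will use two immediate consequences of the definitions.
\begin{itemize}
\item[(A)] If $x\in\pi_V^{C_2}M$ and $|V|=n$, then $\Phi x\in\cL^n$. Its class modulo $\cL^{n+1}$ is the Hurewicz image of $\res x$.
\item[(B)] A map $\theta\colon M\to\Sigma^W\hh$ extends $\hh$-linearly over $\hh\wedge M$. It therefore defines a linear form $\hat\theta\colon\cL\to\FF$, which vanishes on $\cL^n$ for $n>|W|$.
\end{itemize}
Let $\theta_I\colon M\to\Sigma^{2|I|\rho}\hh$ be the composite of $P_I$ with $\kk\to\hh$. By Lemma \ref{kfacts}(3), an element $y\in\pi_d\Phi M$ satisfies $\Phi P_I(y)=0$ if and only if $\hat\theta_I(y)=0$.

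\begin{lemma}\label{separated}
We have $\bigcap_n\cL^n=0$.
\end{lemma}
\begin{proof}
By (B), it suffices to show that the forms $\hat\theta$ have no common kernel. Take $\theta=\chi U$, where $U$ is the Borel Thom class of $\xi$ and $\chi$ is a monomial in the Borel Stiefel--Whitney classes of $\xi$. We compute $\hat\theta$ by restricting to $B^{C_2}\times BC_2$ and setting $t=1$. The Thom class of $E\oplus(F\otimes\sigma)$ restricts to the Thom class of $E$ times the Euler class of $F\otimes\sigma$. At $t=1$ that Euler class is the total Stiefel--Whitney class $w(F)$. So under the Thom isomorphism $\cL\cong H_*(B^{C_2})$, the form $\hat\theta$ is evaluation of $\chi\cdot w(F)$.

Write $w_s=\sum w_is^i$. On $B_j$ we have $\xi=E+F\otimes\sigma-n\rho$ with $F$ of rank $n-4j$. By the splitting principle, $w_s(\xi)$ restricts at $t=1$ to
\begin{equation}\label{total}
(1+s)^{-4j}\,w_s(E)\,w_{s/(1+s)}(F).
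\end{equation}
The class $w(F)$ is invertible, and $H^*(\BO\times\BO)\to H^*B_j$ is surjective. Each element of $\cL$ involves finitely many components and degrees. It is therefore enough to prove, for every $r$, that the coefficients of \eqref{total} generate the finite ring
\[
\Lambda=\prod_{|j|\leq r}H^*(\BO\times\BO)/H^{>r}.
\]

Let $\Lambda'$ be the subring that they generate. The series $(1+s)^{-4j}\in\FF[[s]]$ are distinct, so $\Lambda'$ surjects onto the quotient $\prod_j\FF$ of $\Lambda$ by its nilradical. Raising lifts to a large power of $2$ shows that $\Lambda'$ contains all idempotents. We may thus work in a single factor, with maximal ideal $\mathfrak m$, and we may discard the term $(1+s)^{-4j}$. Modulo $\mathfrak m^2$, what remains is
\[
1+\sum_{i=1}^rw_i(E)s^i+\sum_{i=1}^rw_i(F)\Big(\frac{s}{1+s}\Big)^i .
\]
The $2r$ rational functions of $s$ in these sums are linearly independent. So the coefficients of positive powers of $s$ span $\mathfrak m/\mathfrak m^2$, and they generate the factor.
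\end{proof}

\begin{lemma}\label{closed}
Each $\cN_d$ is closed in $\cL$.
\end{lemma}
\begin{proof}
The operation $\Sq^i\colon\hh\to\Sigma^i\hh$ induces a map $\pi_d\Phi(\hh\wedge M)\to\pi_{d-i}\Phi(\hh\wedge M)$. As an endomorphism of $\cL$, it carries $\cL^n$ into $\cL^{n-i}$. By Lemma \ref{separated}, the common kernel of these maps for $i>0$ is closed. We claim that this kernel is $\pi_d\Phi M$.

Let $\Sq^i$ act on $H_*\Phi M=\pi_*(\HF\wedge\Phi M)$ through the first factor, lowering degree by $i$. The total operation $\Sq$ is a finite sum on each element. By the Cartan formula, $\sum_jy_jt^{j-d}$, with $y_j\in H_j\Phi M$, is in the common kernel if and only if
\[
\sum_j\Sq(y_j)\,(t+t^2)^{j-d}=\sum_jy_jt^{j-d}\quad\text{in }\cL\otimes\FF((t)).
\]
Suppose that $y_j\neq0$ for some $j\neq d$, and take the largest such $j$. The $H_j$-component of the equation reads
\[
y_j\big((t+t^2)^{j-d}-t^{j-d}\big)=\Sq^{d-j}y_d,
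\]
where the right side is zero if $j>d$. The right side is constant in $t$. The left side is a nonconstant polynomial if $j>d$, and it has a pole at $t=1$ if $j<d$. This is a contradiction.

So the common kernel consists of the classes in $H_d\Phi M$ killed by every $\Sq^i$ with $i>0$. Since $\Phi M$ is a wedge of suspensions of $\HF$, these are exactly the spherical classes. This proves the claim. Finally, $\cN_d$ is the intersection of $\pi_d\Phi M$ with the kernels of the $\hat\theta_I$, and those are closed by (B).
\end{proof}

\begin{lemma}\label{leading}
We have $\gr\cN_d=\Pi$ for every $d\in\ZZ$.
\end{lemma}
\begin{proof}
Let $y\in\cN_d$ be nonzero. Write $y=\Phi\tilde y$ with $\tilde y\in\pi^{C_2}_{d+m\sigma}N$. By (A) and Lemma \ref{separated}, we can choose $m$ maximal. Then $\res\tilde y\neq0$ by \eqref{les}. Its Hurewicz image is a nonzero element of $\Pi$, and by (A) it is the leading term of $y$. Thus $\gr\cN_d\subset\Pi$.

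Conversely, let $x\in\pi_nN^e$ be nonzero. By Lemma \ref{lift}, we have $x=\res\tilde x$ for some $\tilde x\in\pi^{C_2}_{d+(n-d)\sigma}M$. The element $y=\Phi\tilde x\in\pi_d\Phi M$ lies in $\cL^n$, and its leading term is the Hurewicz image of $x$. If $4|I|<n$, then $\hat\theta_I(y)=0$ by (B). If $4|I|=n$, then $\theta_I(\tilde x)$ lies in a group on which restriction is injective. It vanishes because $P_I(x)=0$.

Hence $\Phi P(y)$ lies in the summands with $4|I|>n$. By Proposition \ref{P}(2), we have $\Phi P(y)=\Phi P(y')$, where $y'\in\pi_d\Phi M$ is a sum of classes $\Phi(\omega^ix_J)$ with $4|J|>n$. By (A), we have $y'\in\cL^{n+1}$. So $y-y'$ lies in $\cN_d$ and has the same leading term as $y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Call a family in $\cL$ \emph{adapted} if its leading terms are linearly independent.

\begin{lemma}\label{complement}
Every subspace of $\cL$ has an adapted basis. There is a subspace $\cC\subset\cL$ such that $\gr\cL=\Pi\oplus\gr\cC$ and $\cL=\cN_d\oplus\cC$ for all $d\in\ZZ$.
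\end{lemma}
\begin{proof}
We begin with two observations about a closed subspace $S$.

First, if $y\notin S$, then the coset $y+S$ has an element $y'$ of maximal filtration. The leading term of $y'$ is not in $\gr S$.

Second, $S+W$ is closed for every finite-dimensional $W$. Indeed, the filtration on $\cL/S$ has zero intersection, so any finite-dimensional subspace of $\cL/S$ meets a sufficiently deep term trivially. Apply this to the span of $W$ and a given element of $\bigcap_n(S+W+\cL^n)$.

In particular, finite-dimensional subspaces are closed, by Lemma \ref{separated}. To obtain an adapted basis of a subspace, enumerate its elements $y$. Whenever $y$ is not in the span $S$ of the vectors already chosen, adjoin $y'$.

To construct $\cC$, enumerate the countable set $\cL\times\ZZ$. We build finite-dimensional subspaces $0=\cC_0\subset\cC_1\subset\cdots$ with $\gr\cC_i\cap\Pi=0$. Given $\cC_i$ and the next pair $(y,d)$, put $S=\cN_d+\cC_i$. This is closed by Lemma \ref{closed}, and $\gr S=\Pi\oplus\gr\cC_i$ by Lemma \ref{leading}. If $y\in S$, let $\cC_{i+1}=\cC_i$. Otherwise let $\cC_{i+1}=\cC_i+\FF y'$. In either case $\gr\cC_{i+1}\cap\Pi=0$ and $y\in\cN_d+\cC_{i+1}$.

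The union $\cC$ satisfies $\cN_d+\cC=\cL$ for every $d$, and $\gr\cC\cap\gr\cN_d=0$. The second condition implies that the sum is direct and that $\gr\cL=\Pi\oplus\gr\cC$.
\end{proof}

\begin{proposition}\label{splitting}
There is a map $Q\colon M\to\bigvee_{z\in Z}\Sigma^{|z|}\hh$ such that
\[
(P,Q)\colon M\longrightarrow K\vee\bigvee_{z\in Z}\Sigma^{|z|}\hh
\]
is an equivalence of $2$-local $C_2$-spectra.
\end{proposition}
\begin{proof}
Choose adapted bases of $\cN_0$ and $\cC$. By Lemma \ref{complement}, their union is a basis of $\cL$ whose leading terms form a basis of $H_*\MSpin^c$. A basis vector $e$ of exact filtration $n(e)$ is an element of $\pi^{C_2}_{n(e)}(\hh\wedge M)$. The $\hh$-module structure therefore gives a map
\[
\bigvee_e\Sigma^{n(e)}\hh\longrightarrow\hh\wedge M.
\]
It is an equivalence on geometric fixed points because the $e$ form a basis of $\cL$. It is an equivalence on underlying spectra because their leading terms form a basis of $H_*\MSpin^c$.

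Let $Q$ be the unit $M\to\hh\wedge M$ followed by the projection onto the summands indexed by the basis of $\cN_0$. Since $\gr\cN_0=\Pi$, that basis can be identified with the graded set $Z$. The restriction of $Q$ to $N$ induces the map $\Pi\to\gr\cL/\gr\cC$ on underlying homotopy groups. On $\pi_d\Phi$ it induces the map $\cN_d\to\cL/\cC$. All of these are isomorphisms by Lemma \ref{complement}. So $Q$ is an equivalence on the fiber of $P$, and $(P,Q)$ is an equivalence.
\end{proof}

\begin{remark}\label{odd}
Away from $2$, the second map of \eqref{comparison} is an equivalence $\MSpin[\frac12]\wedge\Sigma^{-\rho}\CP^\infty\simeq M[\frac12]$. It is an underlying equivalence, and the geometric fixed points of both sides vanish. So the homotopy type of $M$ is determined at every prime.
\end{remark}

\section{The fixed points of \texorpdfstring{$\MR$}{Real spin bordism}}\label{sec.fixed}

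We now take fixed points in Proposition \ref{splitting}, starting with the individual summands.

\begin{lemma}\label{kfixed}
For $n\geq0$ there is a $2$-local equivalence
\[
(\Sigma^{2n\rho}\kk)^{C_2}\simeq\ko\langle4n-2\rangle\vee\bigvee_{m\geq4,\ m\equiv2n\ (4)}\Sigma^{4n-m}\HF .
\]
On homotopy groups in degrees at least $4n-2$, the projection $r_n$ onto the first summand agrees with the map to $(\Sigma^{2n\rho}\KR)^{C_2}\simeq\KO$ given by Bott periodicity.
\end{lemma}
\begin{proof}
We use Lemma \ref{kfacts}. The map to $\KO$ is an isomorphism in degrees at least $4n-1$. For $m>0$, the group in degree $4n-m$ is $\ZZ/2\{a^m\kappa^i\}$ if $m+4i=2n$ for some $i$, and it is zero otherwise. In degree $4n-2$ it injects into $\KO_{4n-2}$, which has the same order. So the $(4n-2)$-connective cover is $\ko\langle4n-2\rangle$. It remains to extend each class $a^m\kappa^i$ with $m\geq4$ to a map from a suspension of $\HF$.

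The spectrum $\tau_{\geq-4}\kk^{C_2}$ is the fiber of a map $\Sigma^{-4}\HF\to\Sigma\ko$. The Adams spectral sequence for $\ko^*(\HF)$ has $E_2=\Ext_{\cA(1)}(\FF,\cA)$. The algebra $\cA$ is free over the Frobenius algebra $\cA(1)$, whose socle is in degree $6$. So $E_2$ is concentrated in filtration zero and in cohomological degrees at least $6$. Hence $\ko^5(\HF)=0$, and $a^4\kappa^{-1}$ extends to a map $\Sigma^{-4}\HF\to\kk^{C_2}$. Multiplying this map by $a^{m-4}\kappa^{i+1}$ gives the required extension of $a^m\kappa^i$.
\end{proof}

\begin{proposition}\label{fixed}
There is a $2$-local equivalence
\[
M^{C_2}\simeq\bigvee_{I\in\cP}\ko\langle4|I|-2\rangle\vee\bigvee_{n\in\ZZ}\Sigma^n\mathrm{H}(\FF^{\oplus\infty}).
\]
Integrally, $\pi_nM^{C_2}\cong\ZZ^{r}\oplus\FF^{\oplus\infty}$ for every $n\in\ZZ$. Here $r$ is the number of partitions $I$ with $4|I|\leq n$ if $4$ divides $n$, and $r=0$ otherwise.
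\end{proposition}
\begin{proof}
The group $\pi_1\Phi M$ is infinite by Proposition \ref{geometric}, while $\pi_1\Phi K=0$. So Proposition \ref{splitting} shows that $Z$ is infinite, and hence $|z|$ is unbounded. Fixed points commute with wedges, and $\hh^{C_2}\simeq\bigvee_{m\geq0}\Sigma^{-m}\HF$. The first assertion now follows from Lemma \ref{kfixed}.

Since $\Phi M[\frac12]=0$, restriction is injective after inverting $2$. The groups $\MSpin^c_n$ are finitely generated and have no odd torsion. So the torsion in $\pi_nM^{C_2}$ is $2$-primary, and the quotient by the torsion is finitely generated and free. Both can be read off $2$-locally.
\end{proof}

\begin{proposition}\label{retract}
The map $\MSpin\to M^{C_2}$ has a retraction after localization at $2$.
\end{proposition}
\begin{proof}
Use the notation of Theorem \ref{abp}. The map $H^*\MSpin^c\to H^*\MSpin$ is surjective, so $f'$ extends to a map $f''\colon\MSpin^c\to Y$. Consider
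\[
\big((r_{|I|}P_I)_{1\notin I},\ f''\circ\res\big)\colon M^{C_2}\longrightarrow\bigvee_{1\notin I}\ko\langle4|I|-2\rangle\vee Y.
\]
We show that its composite $g$ with $\MSpin\to M^{C_2}$ is an equivalence.

The $Y$-component of $g$ is $f'$. For the standard Real orientation of $\KR$, the class $\beta^ic_i(\xi\otimes\CC)$ over $\BSpin$ is $\pm\gamma^i(\xi)$. So on $\pi_n$, for $n\geq4|I|-2$, the $I$th component of $g$ is the $\KO$-characteristic number of $\pm\gamma^{2i_1}\cdots\gamma^{2i_l}$, where $I=(i_1,\dots,i_l)$. By \eqref{gamma}, the class $\gamma^{2i}$ is $(-1)^i\pi^i$ plus an integral combination of the $\pi^j$ with $j>i$. If $1\notin I$, the product above is therefore $\pm\pi^I$ plus an integral combination of classes $\pi^{I'}$ with $|I'|>|I|$ and $1\notin I'$. Thus $\pi_ng$ differs from the isomorphism of Theorem \ref{abp} by a triangular matrix with diagonal entries $\pm1$.
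\end{proof}

This completes the proof of Theorem \ref{main}(2). We turn to the last two parts of Theorem \ref{second}.

\begin{proposition}\label{notcofree}
For every $n$, the map $\pi_nM^{C_2}\to\pi_nM^{hC_2}$ is injective with uncountable cokernel. In particular, $M$ is not cofree.
\end{proposition}
\begin{proof}
The Tate construction of a bounded below spectrum depends only on its $2$-completion \cite[Lemma I.2.9]{NS}. It follows that the summands $W_i$ in Proposition \ref{splitting} remain cofree after localization at $2$. Their underlying connectivities tend to infinity, so the cofree completion of $M_{(2)}$ is $\prod_iW_i$. For $M_{(2)}$, the map in question is therefore the inclusion
\[
\bigoplus_i\pi_nW_i^{C_2}\longrightarrow\prod_i\pi_nW_i^{C_2}.
\]
Almost all of these groups are $0$ or $\FF$, and infinitely many are nonzero. So the cokernel is an uncountable $\FF$-vector space.

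The cofiber of $M^{C_2}\to M^{hC_2}$ agrees with that of $\Phi M\to M^{tC_2}$. It is therefore unchanged when $M$ is replaced by $M_{(2)}$. The boundary map from its homotopy groups to $\pi_*M^{C_2}$ takes values in the $2$-torsion and vanishes after localization at $2$. Hence it is zero.
\end{proof}

\begin{remark}
The homotopy fixed points are written with wedges and direct sums in \cite[Theorems 1.2 and 1.3]{AK}. Infinitely many terms contribute to each degree, so these should be read as products. It is the genuine fixed points that are given by the sum. For $|I|$ odd, Lemma \ref{kfixed} also gives a class in degree $4|I|-2$, in addition to those listed there.
\end{remark}

\begin{proposition}\label{unbounded}
If $X$ is a nonzero retract of $M_{(2)}$, then $\Phi X$ is not bounded below. Consequently, neither is $X$.
\end{proposition}
\begin{proof}
If $X^e=0$, then $a$ acts invertibly on $\pi_\star^{C_2}X$. By (A) and Lemma \ref{separated}, this forces $\pi_*\Phi X=0$, and so $X=0$. Hence $X^e\neq0$. Its lowest homotopy group contains a class $x$ with nonzero mod $2$ Hurewicz image.

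By Proposition \ref{splitting}, we have $x=\res\tilde x$ for some $\tilde x\in\pi^{C_2}_{d+m\sigma}M_{(2)}$, where we take $d=m$ if $x$ has even degree. For each $j$, the projection of $\omega^{-j}\tilde x$ to $X$ restricts to $\pm x$. By (A), its image in $\pi_{d-4j}\Phi X$ is nonzero.
\end{proof}

\section{Real spin bordism determines Real K-theory}\label{sec.hh}

Following Hill and Meier \cite{HM}, a $C_2$-spectrum $R$ is \emph{strongly even} if, for every $m$, the Mackey functor $\underline\pi_{m\rho-1}R$ vanishes and $\res\colon\pi^{C_2}_{m\rho}R\to\pi_{2m}R^e$ is bijective. For example, $\KR$ is strongly even.

\begin{theorem}[Hill--Meier {\cite[Theorem 3.6]{HM}}]\label{landweber}
Let $R$ be a strongly even, Real oriented, homotopy commutative $C_2$-ring spectrum, and suppose that $\pi_*R^e$ is Landweber exact. Then for every $C_2$-spectrum $X$, the map
\[
(\MUR)_\star(X)\otimes_{\MU_*}\pi_*R^e\to R_\star(X)
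\]
is an isomorphism. Here $\MU_{2m}$ and $\pi_{2m}R^e$ are placed in degree $m\rho$.
\end{theorem}

\begin{lemma}\label{even}
The spectrum $M'=M[\bar v_1^{-1}]$ satisfies the hypotheses of Theorem \ref{landweber}.
\end{lemma}
\begin{proof}
It is a Real oriented ring, being a localization of $M$. We check the other conditions at $2$ and away from $2$.

At $2$, Proposition \ref{splitting} shows that $P$ is surjective on homotopy groups and that $N$ is a wedge of suspensions of $\hh$. The kernel $\pi_\star^{C_2}N$ is stable under $\bar v_1$, by Lemma \ref{linear}. It has no $a$-torsion, and $\Phi\bar v_1=0$ because $\MO_1=0$. So $\bar v_1$ annihilates $\pi_\star^{C_2}N$. It then annihilates $\pi_*N^e$ too, since restriction is surjective for $N$. With Lemma \ref{kfacts}(1), this gives
\[
\underline\pi_\star M'_{(2)}\cong\bigoplus_{I\in\cP}\underline\pi_\star\Sigma^{2|I|\rho}(\KR)_{(2)}.
\]
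Thus $M'_{(2)}$ is strongly even. Its underlying homotopy is torsion-free with $v_1$ invertible, so it is Landweber exact.

Away from $2$, restriction identifies $\pi^{C_2}_VM[\frac12]$ with the invariants of $\pi^e_VM[\frac12]$. The ring $\MSpin^c_*[\frac12]$ is even and torsion-free, and it is rationally spanned by the image of $\MU_*$. Since $\MUR$ is strongly even, the action on $\pi^e_{m\rho}M[\frac12]$ is trivial. So $M[\frac12]$ is strongly even. The equivalence $\MSpin^c\simeq\MSpin\wedge\Sigma^{-2}\CP^\infty$ shows that $\MSpin^c_*[\frac12]$ is free over the Landweber exact ring $\MSpin_*[\frac12]=\MSO_*[\frac12]$. Landweber exactness does not depend on the choice of complex orientation, so $\MSpin^c_*[\frac12]$ is Landweber exact. Both properties persist when $\bar v_1$ is inverted.
\end{proof}

\begin{proposition}\label{hh}
For every $C_2$-spectrum $X$, the Real spin orientation induces isomorphisms
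\[
M_\star(X)\otimes_{M_{*\rho}}\KU_*\ \cong\ M_\star(X)\otimes_{M_\star}(\KR)_\star\ \cong\ (\KR)_\star(X).
\]
\end{proposition}
\begin{proof}
The class $\bar v_1$ maps to a unit in $\KU_*=(\KR)_{*\rho}$. Applying Theorem \ref{landweber} first to $M'$ and then to $\KR$ gives
\[
M_\star(X)\otimes_{M_{*\rho}}\KU_*\cong M'_\star(X)\otimes_{M'_{*\rho}}\KU_*\cong(\MUR)_\star(X)\otimes_{\MU_*}\KU_*\cong(\KR)_\star(X).
\]
The composite is the map induced by the orientation. When $X$ is the sphere, it identifies $(\KR)_\star$ with $M_\star\otimes_{M_{*\rho}}\KU_*$. Substituting this into the middle term of the statement gives the remaining isomorphism.
\end{proof}

This proves the last part of Theorem \ref{main}.

\end{document}
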